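\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[No crossings for R\'enyi entropies]{No crossings for R\'enyi entropies of random states and the probability of entanglement catalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take two independent, uniformly distributed pure states in $\mathbb C^n\otimes\mathbb C^m$, $n\le m$. We show that local operations, classical communication and a catalyst can convert the first into the second with probability of order $(n\nu)^{-1/8}(1+\log(n/\nu))^{-3/8}$, where $\nu=n(m-n+1)/m$. The upper and lower bounds agree up to absolute constants. The order is thus $n^{-1/4}$ when $m/n$ is bounded away from $1$, and $n^{-1/8}(\log n)^{-3/8}$ when $m=n$. The event in question is the absence of zeros for a random exponential sum. We reduce it to persistence of the Gaussian process that governs the real zeros of Kac polynomials. To do so, we develop the continuity principle of Dembo and Mukherjee for persistence exponents into a comparison of the probabilities themselves, which applies to processes that are only approximately Gaussian.
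\end{abstract}

\maketitle

\section{Introduction}

A unit vector $\psi\in\mathbb C^n\otimes\mathbb C^m$, with $n\le m$, describes a pure state shared by two parties. Its entanglement spectrum is the probability vector $\lambda$ of squared singular values of $\psi$, viewed as an $n\times m$ matrix. Nielsen \cite{N} showed that local operations and classical communication can convert $\psi_1$ into $\psi_2$ exactly when $\lambda^{(1)}\prec\lambda^{(2)}$ in the majorization order. Jonathan and Plenio \cite{JP} then found that an auxiliary state, returned intact, can make a forbidden conversion possible. Such a \emph{catalyst} corresponds to a finite probability vector $\mu$ with $\lambda^{(1)}\otimes\mu\prec\lambda^{(2)}\otimes\mu$.

For $\alpha\in\R$ let $\Gamma_\alpha$ be any function on $(0,\infty)$ with $\Gamma_\alpha''(x)=x^{\alpha-2}$, and put
\begin{equation}\label{Q}
Q(\alpha):=\sum_{i=1}^n\Gamma_\alpha(\lambda^{(2)}_i)-\sum_{i=1}^n\Gamma_\alpha(\lambda^{(1)}_i).
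\end{equation}
For $\alpha\ne0,1$ one may take $\Gamma_\alpha(x)=x^\alpha/(\alpha(\alpha-1))$, so the sign of $Q(\alpha)$ compares the two R\'enyi entropies of order $\alpha$. Turgut \cite{T} and Klimesh \cite{K} proved the following criterion. If the two spectra have positive entries and are not permutations of each other, then a catalyst exists if and only if $Q(\alpha)>0$ for all $\alpha\in\R$.

Hereafter $\psi_1,\psi_2$ are independent and uniform on the unit sphere. Nielsen conjectured that $\PP(\lambda^{(1)}\prec\lambda^{(2)})\to0$ as $n\to\infty$. Cunden, Facchi, Florio and Gramegna \cite{CFFG} studied this probability numerically, and Jain, Kwan and Michelen \cite{JKM} proved the conjecture. For bounded $m/n$ their proof uses only power sums of the spectra, so it also shows that catalytic conversion has probability $o(1)$. It gives no rate, and \cite{JKM} leaves open both rates of decay and the study of related partial orders. We know of no earlier quantitative estimate for catalytic conversion.

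In this paper we find the exact order of
\[
p_J(n,m):=\PP\bigl(Q(\alpha)>0\ \text{ for all }\alpha\in J\bigr)
\]
for $J=[1,\infty)$, $J=[0,\infty)$ and $J=\R$. The last of these is the probability that a catalyst exists.

\subsection{Catalytic conversion of random states}
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. The positive constants $c,C$ may change from line to line, but never depend on $n$ or $m$. Set
\[
\nu:=\frac{n(m-n+1)}{m}\in[1,n],\qquad S:=2\log\frac n\nu,\qquad\Lambda:=1+S .
\]

\begin{teo}\label{main}
There is $n_0$ such that, uniformly in $m\ge n\ge n_0$,
\begin{align}
p_{[1,\infty)}(n,m)&\asymp n^{-1/8},\label{m1}\\
p_{[0,\infty)}(n,m)&\asymp n^{-1/8}\Lambda^{-3/16},\label{m2}\\
p_{\R}(n,m)&\asymp(n\nu)^{-1/8}\Lambda^{-3/8}.\label{m3}
\end{align}
The same holds if $Q(\alpha)>0$ is relaxed to $Q(\alpha)\ge0$.
\end{teo}

In particular $p_\R(n,n)\asymp n^{-1/8}(\log n)^{-3/8}$, whereas $p_\R(n,m)$ is of order $n^{-1/4}$ for $m\ge(1+\epsilon)n$ and fixed $\epsilon>0$.

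\begin{remark}
The estimate \eqref{m3} also gives the probability that $\psi_1^{\otimes k}$ can be converted into $\psi_2^{\otimes k}$, without a catalyst, for some $k$. Such a conversion produces a catalyst \cite{DFLY}. Conversely, $Q>0$ on $\R$ gives such a conversion for all large $k$, provided the spectra have full support, distinct maxima and distinct minima \cite{MPST}. These conditions hold almost surely.

Similarly, \eqref{m2} gives the probability that the optimal asymptotic rate of exact conversion equals one, since this rate is the infimum over $\alpha\ge0$ of the ratio of the R\'enyi entropies \cite{Je}.
\end{remark}

The exponents come from the centered stationary Gaussian process $Y$ with covariance $\sech((t-t')/2)$, which governs the absence of real zeros for Kac polynomials \cite{DPSZ,DM}. For a process $Z$ and a compact interval $T$, let $\pi_T(Z):=\PP(\min_TZ>0)$. Poplavskyi and Schehr \cite{PS} found that the persistence exponent of $Y$ is $3/16$. FitzGerald, Tribe and Zaboronski \cite{FTZ} proved that the power series with i.i.d.\ standard normal coefficients has no zero in $[-1+2\epsilon,1-2\epsilon]$ with probability $(C+o(1))\epsilon^{3/8}$, for some $C>0$. The substitution $x=\tanh(t/2)$ turns the normalized series into $Y$, so
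\begin{equation}\label{FTZ}
\pi_T(Y)\asymp e^{-3|T|/16}.
\end{equation}

\subsection{Stability of persistence probabilities}
A central limit theorem for $Q$ says nothing about events as rare as those in Theorem \ref{main}. Dembo and Mukherjee \cite[Theorem 1.6]{DM} overcame the analogous difficulty for Gaussian processes. Their idea is that local convergence does determine the persistence exponent when correlations are nonnegative and uniformly summable, and the limiting exponent is stable under small changes of level. We build on this idea in two steps.

Call a centered Gaussian process $Z$ on $[t_-,t_+]$ \emph{regular} if it has $C^1$ paths and unit variance, and its covariance $A$ satisfies
\[
A\ge0,\qquad \E[(Z'_t)^2]\le C,\qquad A(t,t')+|\partial_tA(t,t')|\le Ce^{-c|t-t'|}.
\]
In the next two theorems, implied constants depend only on the constants in the hypotheses (and on $k_0$), and not on the intervals. The first step passes from exponents to probabilities.

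\begin{teo}\label{gauss}
Let $Z,\widetilde Z$ be regular, with covariances $A,\widetilde A$. Suppose that for some nonempty set $\mathcal P$ of at most $C$ points,
\begin{equation}\label{close}
|A(t,t')-\widetilde A(t,t')|\le C\exp\bigl(-c\min\{\dist(t,\mathcal P),\dist(t',\mathcal P)\}\bigr).
\end{equation}
Then $\pi_T(Z)\asymp\pi_T(\widetilde Z)$ for all intervals $T\subset[t_-,t_+]$.
\end{teo}

The second step allows a process that becomes Gaussian only away from the endpoints. Put $d(t):=\min\{t-t_-,t_+-t\}$.

\begin{teo}\label{general}
Let $Z$ be regular with covariance $A$, and let $X$ be a square integrable process on $[t_-,t_+]$ with $C^1$ paths. Let $1\le M_1\le M_2\le\cdots$ be random variables and set $M_*:=\sup_kk^{-3}M_k$. Assume the following, for some integers $K,p\ge1$.
\begin{itemize}
\item[(i)] $\PP(M_k>xk)\le Ce^{-cx}$ for all $k\ge1$ and $x>0$.
\item[(ii)] $|X'_t|\le CM_*^pe^{Cd(t)}$.
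\item[(iii)] Whenever $d(t)\ge Kk$, there are random variables $\mathsf e_t,\mathsf e_{t,t'}$, which may depend on $k$, with
\[
|\mathsf e_t|\le CM_*^pe^{-cd(t)},\qquad|\mathsf e_{t,t'}|\le CM_*^pe^{-cd(t)-cd(t')},
\]
such that
\begin{equation}\label{ibp}
\E[W(X_t+\mathsf e_t)G]=\sum_{i=1}^r\E\bigl[W\,(A(t,t_i)+\mathsf e_{t,t_i})\,\partial_iG\bigr]
\end{equation}
for every bounded function $W$ of $M_k$ and every smooth bounded $G=G(X_{t_1},\dots,X_{t_r})$ with bounded gradient.
\end{itemize}
Fix a large enough $k_0$. Let $T\subset[t_-,t_+]$ be an interval of length at least $2Kk_0+1$, and $T_k:=\{t\in T:d(t)\ge Kk\}$. Then
\begin{align}
\PP\bigl(X>-d^{-3}\text{ on }T_{k_0}\bigr)&\lesssim\pi_T(Z),\label{g1}\\
\PP\bigl(X>-d^{-3}\text{ on }T_k,\ M_k>k^3\bigr)&\lesssim e^{-ck^2}\pi_T(Z)\qquad(k\ge k_0),\label{g2}\\
\PP\bigl(X>d^{-3}\text{ on }T_{k_0},\ M_*\le k_0^3\bigr)&\gtrsim\pi_T(Z).\label{g3}
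\end{align}
\end{teo}

\begin{remark}
Several standard devices enter the proofs. We use the interpolation behind Slepian's inequality, with an exponentially smoothed minimum as in \cite{C}, and with a non-Gaussian integration by parts as in \cite{NPV}. Continuity of persistence exponents in the level is studied in \cite{FFM}. For eigenvalues, \eqref{ibp} is a loop equation in the sense of Johansson \cite{Jo}; see \cite{LLW} for its link with Stein's method. What is particular to Theorem \ref{general} is that all errors are measured against the small number $\pi_T(Z)$.
\end{remark}

\subsection{Theorem \ref{main}: proof outline and extensions}
Suppose for simplicity that $m\le2n$. There are four ranges of $\alpha$ in which $Q$, normalized and viewed as a function of $\log|\alpha|$, is close to $Y$.

For $1\ll\alpha\ll n^{2/3}$ and for $1\ll-\alpha\ll\nu^{2/3}$, $Q$ is a Laplace transform of the fluctuations near the upper and lower edge of the spectrum, respectively. By \eqref{FTZ} these ranges cost $n^{-1/8}$ and $\nu^{-1/8}$. The logarithms of the $\lambda_i$ fill an interval of length about $S$, along which the fluctuations of their counting function have short-range correlations. Hence for $|\alpha|\ll1$, $Q$ resembles a Kac polynomial of degree $S$ in $e^\alpha$. Each sign of $\alpha$ then costs $\Lambda^{-3/16}$.

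Theorem \ref{gauss} joins the four ranges, and Theorem \ref{general} transfers the result to $Q$. For larger $|\alpha|$ only a few eigenvalues matter. We deal with them by a contraction that has bounded cost.

\begin{remark}
Without a catalyst, the simulations of \cite{CFFG} indicate exponents near $0.8$ for $m=n$ and near $0.4$ for fixed $m/n>1$. Compared with our $1/8$ and $1/4$, they suggest that catalysts gain a power of $n$. We do not prove this. Nor do we show that the ratios of the two sides in Theorem \ref{main} converge.
\end{remark}

Section \ref{s2} contains the proofs of Theorems \ref{gauss} and \ref{general}. Section \ref{s3} derives Theorem \ref{main} from three lemmas, which are proved in Section \ref{s4}.

\section{Proofs of Theorems \ref{gauss} and \ref{general}}\label{s2}

\subsection{Hard and soft barriers}
Let $Z$ be regular. Since $A\ge0$, bounded increasing functionals of $Z$ are nonnegatively correlated \cite{P}. We refer to this as association.

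There is a constant $q>0$ such that
\begin{equation}\label{q}
\PP(\min_IZ>3)\ge q\qquad\text{whenever }|I|\le1.
\end{equation}
Indeed, on an interval of small fixed length containing $t$ we have $A(t,\cdot)\ge1/2$. The process $Z-A(t,\cdot)Z_t$ is independent of $Z_t$, and its supremum norm on that interval has bounded mean. Taking $Z_t$ large proves \eqref{q} for such intervals, and association gives the general case.

Fix $\mathcal P$ as in Theorem \ref{gauss} and an interval $T$ with $|T|\ge1$. Split $T$ into intervals $I_j$ with lengths in $[1/2,1]$, and put $d_j:=1+\dist(I_j,\mathcal P)$. Only boundedly many $d_j$ fall in any unit interval, so $\sum_jd_j^{-2}\lesssim1$.

\begin{lem}\label{level}
If $\ell_j\le2$ for all $j$, then
\[
\bigl|\log\PP(\min_{I_j}Z>\ell_j\text{ for all }j)-\log\pi_T(Z)\bigr|\le\log(1/q)\sum_j|\ell_j|.
\]
\end{lem}

\begin{proof}
View the first logarithm as a function $f$ of a single level $\ell_j$. It is nonincreasing, and it is concave because Gaussian measures are log-concave \cite{B}. Association and \eqref{q} give $f(3)\ge f(2)+\log q$. Hence $f$ is Lipschitz on $(-\infty,2]$ with constant $\log(1/q)$. Now move the levels to zero one at a time.
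\end{proof}

For a fixed sign $\varsigma\in\{-1,1\}$ and a continuous path $z$, define
\[
U_j(z):=\frac1{|I_j|}\int_{I_j}\exp(\varsigma d_j^2-d_j^4z_t)\,dt,\qquad F(z):=\prod_j\frac1{1+U_j(z)}\le1.
\]
If the integrals are replaced by Riemann sums, $F$ becomes a smooth function of finitely many values $z_t$. Differentiating in these values gives
\begin{equation}\label{der}
\sum_{t\in I_j}|\partial_{z_t}F|\le d_j^4F,\qquad\sum_{t\in I_i,\,t'\in I_j}|\partial_{z_t}\partial_{z_{t'}}F|\le3d_i^4d_j^4F .
\end{equation}
All integrations by parts below are performed on these approximations. The resulting inequalities pass to the limit by dominated convergence.

We need three more properties. First,
\begin{equation}\label{F1}
z\ge(\varsigma+\tfrac12)d_j^{-2}\text{ on }I_j\text{ for all }j\quad\Longrightarrow\quad F(z)\ge\exp\Bigl(-\sum_je^{-d_j^2/2}\Bigr)\gtrsim1.
\end{equation}
Second, for $B\ge1$,
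\begin{equation}\label{F2}
\min_{I_j}z\le(\varsigma-\tfrac12)d_j^{-2}\ \text{ and }\ \int_{I_j}(z')^2\le B\quad\Longrightarrow\quad U_j(z)\ge\frac{e^{d_j^2/4}}{16Bd_j^4}.
\end{equation}
This holds because, by Cauchy--Schwarz, $z\le(\varsigma-\frac14)d_j^{-2}$ on a subinterval of length $(16Bd_j^4)^{-1}$. Third, $U_j\le1$ when $z>3$ on $I_j$, so association gives
\begin{equation}\label{F3}
\E[(1+U_j(Z))F(Z)]\le(2/q)\,\E F(Z).
\end{equation}
These statements remain true for any partial product of $F$.

\begin{lem}\label{soft}
For either sign $\varsigma$, we have $\E F(Z)\asymp\pi_T(Z)$.
\end{lem}

\begin{proof}
The lower bound follows from \eqref{F1} and Lemma \ref{level} with $\ell_j=2d_j^{-2}$.

For the upper bound, let $\PP_F$ have density $F(Z)/\E F(Z)$. By \eqref{F3}, $\E_FU_j\le2/q$. For $t\in I_j$, two Gaussian integrations by parts and \eqref{der} give
\[
\E_F[(Z'_t)^2]\lesssim1+\Bigl(\sum_ie^{-c|i-j|}d_i^4\Bigr)^2\lesssim d_j^8 .
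\]
Markov's inequality and \eqref{F2} with $B=d_j^{10}$ now yield $\PP_F(\min_{I_j}Z\le-2d_j^{-2})\lesssim d_j^{-2}$. Since $F\le1$, for a large constant $C_1$ we get
\[
\E F(Z)\le2\,\PP\bigl(\min_{I_j}Z>-2d_j^{-2}\text{ whenever }d_j\ge C_1\bigr).
\]
Boundedly many $j$ have $d_j<C_1$. By association, imposing the same condition on them costs only a constant factor. Lemma \ref{level} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{gauss}}
By \eqref{q} we may assume that $|T|\ge1$. Combining \eqref{close} with the decay of both covariances gives $|A-\widetilde A|\lesssim e^{-c(d_i+d_j)}$ on $I_i\times I_j$. Take $Z,\widetilde Z$ independent. By Gaussian integration by parts and \eqref{der},
\[
\Bigl|\frac d{d\tau}\log\E F(\sqrt\tau Z+\sqrt{1-\tau}\widetilde Z)\Bigr|\lesssim\sum_{i,j}d_i^4d_j^4e^{-c(d_i+d_j)}\lesssim1.
\]
Thus $\E F(Z)\asymp\E F(\widetilde Z)$, and Lemma \ref{soft} applies to both sides. \qed

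\subsection{Proof of Theorem \ref{general}}
Construct $F$ on the interval $T_{k_0}$, with $\mathcal P=\{t_-,t_+\}$. Until the last paragraph, constants do not depend on $k_0$. Let $G$ be either $F$, or $F$ with one factor removed. For $k\ge k_0$, let $G_k$ keep those factors of $G$ for which $I_j\subset T_k$. Then $G=G_{k_0}\le G_{k_0+1}\le\cdots$, and \eqref{F3} gives $\E G_k(Z)\le e^{Ck}\E G(Z)$.

Take $Z$ independent of $X$ and the $M_k$, and put $X^\tau:=\sqrt\tau X+\sqrt{1-\tau}Z$. Let $W\ge0$ be a bounded function of $M_k$. Differentiate in $\tau$, using \eqref{ibp} for $X$ and Gaussian integration by parts for $Z$. The terms containing $A$ cancel, leaving
\[
\frac d{d\tau}\E[WG_k(X^\tau)]=\frac12\E\Bigl[W\Bigl(\sum_{t,t'}\mathsf e_{t,t'}\partial_{z_t}\partial_{z_{t'}}G_k-\tau^{-1/2}\sum_t\mathsf e_t\partial_{z_t}G_k\Bigr)(X^\tau)\Bigr].
\]
Every factor of $G_k$ has $d_j\ge k$. So by \eqref{der} and (iii),
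\begin{equation}\label{interp}
\sup_\tau\bigl|\E[WG_k(X^\tau)]-\E W\,\E G_k(Z)\bigr|\le Ce^{-ck}\sup_\tau\E[WM_*^pG_k(X^\tau)].
\end{equation}

By truncation, \eqref{interp} also holds for $W_k:=M_k^k1_{\{M_k>k^3\}}$. Assumption (i) and Cauchy--Schwarz give $\E W_k\lesssim e^{-ck^2}$. Since $M_k$ is nondecreasing in $k$, for every $k$ we have
\begin{equation}\label{Mstar}
M_*^p\le k^{3p}+\sum_{l\ge k}M_l^p1_{\{M_l>l^3\}}.
\end{equation}
Using this with $k+p$ in place of $k$ gives $W_kM_*^p\le(k+p)^{3p}\sum_{l\ge k}W_l$. Therefore the summable sequence $\beta_k:=\sup_\tau\E[W_kG_k(X^\tau)]$ satisfies
\[
\beta_k\le Ce^{-ck^2+Ck}\,\E G(Z)+Ce^{-ck}(k+p)^{3p}\sum_{l\ge k}\beta_l .
\]
For large $k_0$, the coefficients of the last sum add up over $k\ge k_0$ to at most $1/2$. Summing the inequality, we obtain
\begin{equation}\label{beta}
\sum_{l\ge k}\beta_l\lesssim e^{-ck^2}\,\E G(Z)\qquad(k\ge k_0).
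\end{equation}

Next take $W=1$ and $k=k_0\ge p$ in \eqref{interp}. By \eqref{Mstar} and \eqref{beta}, its right side is at most $Ce^{-ck_0}k_0^{3p}\sup_\tau\E G(X^\tau)$. Hence, for large $k_0$,
\begin{equation}\label{two}
\tfrac12\E G(Z)\le\E G(X)\le2\,\E G(Z).
\end{equation}

To prove \eqref{g3}, take $\varsigma=1$ and let $\PP_F$ have density $F(X)/\E F(X)$. If $M_*>k_0^3$, then $W_k\ge1$ for some $k\ge k_0$. So \eqref{beta} and \eqref{two} give $\PP_F(M_*>k_0^3)\lesssim e^{-ck_0^2}$. By \eqref{two} and \eqref{F3}, $\E_FU_j(X)\le8/q$. When $M_*\le k_0^3$, assumption (ii) and $d_j\ge k_0$ give $\int_{I_j}(X')^2\le e^{Cd_j}$. Thus \eqref{F2} yields
\[
\PP_F\bigl(M_*\le k_0^3,\ \min_{I_j}X\le\tfrac12d_j^{-2}\bigr)\lesssim e^{Cd_j-d_j^2/4}.
\]
For large $k_0$ these bounds sum to less than $1/2$, and also $d^{-3}\le\frac12d_j^{-2}$ on $I_j$. The event in \eqref{g3} then has probability at least $\frac12\E F(X)\ge\frac14\E F(Z)$. By Lemma \ref{soft} this is $\gtrsim\pi_{T_{k_0}}(Z)\ge\pi_T(Z)$.

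Finally, fix $k_0$ and take $\varsigma=-1$ and $G=F$. By \eqref{F1}, $G_k(X)\gtrsim1$ when $X>-d^{-3}$ on $T_k$. Lemma \ref{soft} and association give $\E F(Z)\lesssim\pi_{T_{k_0}}(Z)\lesssim\pi_T(Z)$. Now \eqref{g1} follows from \eqref{two}, and \eqref{g2} from \eqref{beta}. \qed

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Coordinates and three lemmas}
Throughout, $n$ is large. Put $\rho:=\sqrt{n/m}$ and $w(y):=1+\rho^2+\rho y$. Encode a spectrum by the points $y_i$ with $w(y_i)=n\lambda_i$. On the hyperplane $\sum_iw(y_i)=n$, their density is proportional to
\begin{equation}\label{dens}
\prod_{i<j}(y_i-y_j)^2\prod_iw(y_i)^{m-n}1_{\{w(y_i)>0\}}.
\end{equation}
Equivalently, $\lambda$ is the spectrum of a complex Wishart matrix divided by its trace \cite{ZS}.

On $(-2,2)$ let $\sigma(y):=\sqrt{4-y^2}$. The Marchenko--Pastur density is $\varrho:=\sigma/(2\pi w)$, and $\int\varrho=\int w\varrho=1$. Define
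\[
N(y):=n\int_{-\infty}^y\varrho,\qquad h(y):=\#\{i:y_i\le y\}-N(y),\qquad D(y):=\int_{-\infty}^yh .
\]
Both $h$ and $D$ have compact support. The signed measure $\xi:=dh$ satisfies $\xi(f)=-\int hf'=\int Df''$ for smooth $f$. Superscripts refer to the two states, and
\[
\Delta(y):=D^{(2)}(y)-D^{(1)}(y)=\sum_i\bigl[(y-y_i^{(2)})_+-(y-y_i^{(1)})_+\bigr]=\sum_i\bigl[(y_i^{(2)}-y)_+-(y_i^{(1)}-y)_+\bigr].
\]
With $s(y):=\rho^{-1}\log w(y)$ and $a:=\rho\alpha$, the quantity $Q(\alpha)$ is a positive multiple of
\begin{equation}\label{Qint}
\int\Delta(y)\,w(y)^{-2}e^{as(y)}\,dy .
\end{equation}

We parametrize $(-2,2)$ by $y=2\tanh(u/2)$, and regard functions of $y$ also as functions of $u$. Let
\[
\kappa:=\frac{dy}{du}=\frac{\sigma^2}4,\qquad g:=\frac{ds}{du}=\frac\kappa w,\qquad\Theta:=8\pi\frac{dN}{du}=\frac{n\sigma^3}w .
\]
Set $a_+:=n^{2/3}$, $a_-:=\nu^{2/3}$, $u_+:=\log a_+$, $u_-:=-S-\log a_-$ and $y_\pm:=y(u_\pm)$. Note that $u_+\le|u_-|\le3u_+$.

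We have $w=(1-\rho)^2+4\rho/(1+e^{-u})$. Here $(1-\rho)^2\asymp e^{-S}$ if $m>n$, while $u_-=-S$ if $m=n$. Hence on $[u_-,u_+]$,
\begin{equation}\label{geom}
\begin{gathered}
\kappa\asymp e^{-|u|},\qquad g\asymp e^{-\dist(u,[-S,0])},\\
\min\{N,n-N\}\asymp\Theta\asymp\min\bigl\{e^{3(u-u_-)/2},\ ne^{u/2},\ e^{3(u_+-u)/2}\bigr\}.
\end{gathered}
\end{equation}
The $u$-derivatives of $\log\kappa$ and $\log w$ of each positive order are uniformly bounded.

Define the \emph{depth} $\delta:=\min\{u-u_-,\,u_+-u,\,u_+\}$ on $[y_-,y_+]$, and $\delta:=0$ for all other real $y$. It is $1$-Lipschitz in $u$, nondecreasing for $y\le0$ and nonincreasing for $y\ge0$. By \eqref{geom}, $\Theta\gtrsim e^{\delta/2}$ on $[u_-,u_+]$, and $1+\delta\asymp\log(2+\min\{N,n-N\})$ everywhere. Also $\int_{u_-}^{u_+}e^{-c\delta}du\lesssim1$ for each fixed $c>0$.

Near the two edges we use the coordinates
\[
z_-(y):=a_-\bigl(s(y)-s(y_-)\bigr),\qquad z_+(y):=a_+\bigl(s(y_+)-s(y)\bigr).
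\]
For $u$ between $u_\pm$ and $0$, \eqref{geom} gives $1\lesssim a_\pm g\lesssim e^{|u-u_\pm|}$. Therefore
\begin{equation}\label{z}
|u-u_\pm|\lesssim z_\pm\lesssim e^{|u-u_\pm|}\ \text{ for such }u,\qquad\text{and}\qquad\delta\lesssim\max\{z_\pm,0\}\ \text{ everywhere}.
\end{equation}

Let $M_k$ be the least $M\ge1$ such that, for both spectra, $|h|\le M$ on $\{\delta\le k\}$ and $z_\pm(y_i)\ge-M$ for all $i$. Then
\begin{equation}\label{supp}
y_--CM_1^3\kappa(y_-)\le y_i\le y_++CM_1^3\kappa(y_+).
\end{equation}
The left inequality follows from $dy=w\,ds$, and so does the right one if $\rho M_1\le a_+$. Otherwise $y_i\le n/\rho\le nM_1/a_+$ and $n\le M_1^{3/2}$, which again gives \eqref{supp}. Integrating $h$ from the nearer edge, we conclude that
\begin{equation}\label{hD}
|h|\lesssim M_*(1+\delta)^3\ \text{ on }\R,\qquad|D|\lesssim M_*^4(1+\delta)^3\kappa\ \text{ on }[y_-,y_+].
\end{equation}

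The first lemma is a rigidity estimate of a familiar kind (compare \cite{G}). We prove it because we need uniformity in $m$ at both edges.

\begin{lem}\label{rigid}
The variables $M_k$ satisfy (i) of Theorem \ref{general}.
\end{lem}

The field $D/\kappa$ turns out to be approximately stationary in $u$. Its covariance $R$ is the convolution of $\frac12e^{-|u|}$ with $\frac1{2\pi^2}\log\coth(|u|/4)$. Thus $R$ is continuous, $0<R(u)\lesssim e^{-|u|/2}$, and
\begin{equation}\label{Rhat}
\widehat R(\zeta):=\int R(u)e^{i\zeta u}du=\frac{\tanh\pi\zeta}{2\pi\zeta(1+\zeta^2)}.
\end{equation}

Introduce the time $t$ by $a=\Lambda^{-1}\sinh t$. Let $t_\pm$ correspond to $a=\pm a_\pm$, and $t_0$ to $a=1$. Since $\Lambda\nu^{2/3}\gtrsim\log n$, we have
\begin{equation}\label{tpm}
|t_\pm|=\log(\Lambda a_\pm)+O(1),\qquad\log n\lesssim e^{|t_\pm|},\qquad|t_\pm|\lesssim\log n .
\end{equation}
For $0\le k\le u_+-2$, let $\chi_k(u)\in[0,1]$ be a smooth cutoff with uniformly bounded derivatives, equal to $0$ on $\{\delta\le k\}$ and to $1$ on $\{\delta\ge k+1\}$. For $t\in[t_-,t_+]$ put
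\[
\bar\omega_t:=c_tg^2e^{as},\qquad\omega_t:=\chi_0\bar\omega_t,\qquad A(t,t'):=\int\omega_t\,(R*\omega_{t'})\,du,\qquad X_t:=\frac1{\sqrt2}\int\frac\Delta\kappa\,\omega_t\,du,
\]
where $c_t>0$ is chosen so that $A(t,t)=1$.

\begin{lem}\label{kernel}
(a) On $[u_-,u_+]$ and for $0\le j\le4$,
\[
|\partial_u^j\bar\omega_t|\lesssim\min\{1,e^{-cd(t)+\delta/20}\}.
\]
Moreover, $\int|\partial_t\omega_t|(1+\delta)^3du\lesssim e^{Cd(t)}$.

(b) $A$ is the covariance of a regular process $Z$. It satisfies \eqref{close} with $\widetilde A(t,t')=\sech((t-t')/2)$ and $\mathcal P=\{t_-,-t_0,0,t_0,t_+\}$.
\end{lem}

\begin{lem}\label{loop}
The process $X$ satisfies (iii) of Theorem \ref{general}.
\end{lem}

Condition (ii) follows from \eqref{hD} and Lemma \ref{kernel}(a), so Theorem \ref{general} applies to $X$. Let $T$ be the set of $t\in[t_-,t_+]$ for which $\alpha\in J$. Up to a bounded error, its length is
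\[
\log a_+,\qquad\log(\Lambda a_+),\qquad\log(\Lambda^2a_+a_-)
\]
for $J=[1,\infty)$, $[0,\infty)$ and $\R$, respectively. (For the first case, note that $\Lambda\asymp1$ if $\rho\le1/2$.) By Theorem \ref{gauss} and \eqref{FTZ}, $\pi_T(Z)\asymp e^{-3|T|/16}$, which is the order claimed in Theorem \ref{main}. It remains to show that $p_J(n,m)\asymp\pi_T(Z)$.

\subsection{Upper bound on $p_J(n,m)$}
Let $\overline X_t$ be $c_t/\sqrt2$ times the integral \eqref{Qint}. It has the sign of $Q(\alpha)$, and differs from $X_t$ only through the cutoff $\chi_0$.

On $\{\delta\le1\}$, the function $\Delta$ is supported where $-M_1\le z_\pm\le C$. There Lemma \ref{kernel}(a) and \eqref{geom} give
\[
c_te^{as}\lesssim a_\pm^2\exp\bigl(-cd(t)+M_1e^{-d(t)}\bigr),
\]
because $\pm a/a_\pm\le e^{-d(t)}$. We also have $|\Delta|\lesssim M_1^4w/a_\pm$ there. On the left this holds because $w$ is increasing, and on the right it follows from \eqref{supp} and $w\ge1$. Since $|dy|=w|dz_\pm|/a_\pm$, we get
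\[
|\overline X_t-X_t|\lesssim M_1^5\exp\bigl(-cd(t)+M_1e^{-d(t)}\bigr).
\]
We may therefore fix $k_0$ so large that, for every $k\ge k_0$,
\begin{equation}\label{XX}
M_1\le(k+1)^3\quad\Longrightarrow\quad|\overline X-X|<d^{-3}\ \text{ on }T_k.
\end{equation}

Suppose that $Q\ge0$ on $J$. Let $l$ be the first index $l\ge k_0$ with $M_l\le l^3$, which is almost surely finite. If $l=k_0$, then by \eqref{XX} the event in \eqref{g1} occurs. If $l>k_0$, then the event in \eqref{g2} occurs with $k=l-1$. Summing over $l$ gives $\PP(Q\ge0\text{ on }J)\lesssim\pi_T(Z)$.

\subsection{Lower bound on $p_J(n,m)$}
Let $\Omega$ be the event in \eqref{g3}. By \eqref{XX}, on $\Omega$ we have $Q(\alpha)>0$ whenever $t\in T_{k_0}$. By \eqref{tpm}, every other $\alpha\in J$ satisfies $a\ge2\gamma_0a_+$ or $a\le-2\gamma_0a_-$, for a constant $\gamma_0>0$. To handle these values we modify the first spectrum.

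Order its points and fix an integer $L$. Replace each of the $L$ smallest points by the midpoint between itself and their mean. Then do the same with the $L$ largest points. This map is linear and injective, preserves the order and the sum, and has Jacobian $4^{-(L-1)}$.

By Jensen's inequality, neither step decreases $\sum_i f(y_i)$, the sum being over the moved points, when $f$ is concave on their convex hull. Apply this first to
\[
f(y)=(m-n)\log w(y)+2\sum_{j\text{ not moved}}\log|y-y_j|.
\]
It shows that the density \eqref{dens} can decrease only through the distances among the moved points. These contribute $4^{-L(L-1)}$ in total. Hence the image $\widetilde\Omega$ of $\Omega$ satisfies
\begin{equation}\label{image}
\PP(\widetilde\Omega)\ge4^{-L^2}\PP(\Omega).
\end{equation}
Next apply it to $f=-(y-\cdot)_+$. This shows that the new function $\widetilde\Delta$ satisfies $\widetilde\Delta\ge\Delta$, so \eqref{Qint} stays positive for $t\in T_{k_0}$.

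For the remaining $\alpha$, the new value of \eqref{Qint} is a positive multiple of $\int B(z)e^{-\gamma z}dz$ with $\gamma\ge\gamma_0$, where
\[
(z,B,\gamma)=\Bigl(z_-,\ \frac{a_-\widetilde\Delta}w,\ \frac{|a|}{a_-}\Bigr)\ \text{ if }a<0,\qquad
(z,B,\gamma)=\Bigl(z_+,\ a_+\widetilde\Delta,\ \frac{a-\rho}{a_+}\Bigr)\ \text{ if }a>0.
\]
On $\Omega$, the function $\Delta'=h^{(2)}-h^{(1)}$ vanishes for $z<-k_0^3$. By \eqref{z} and \eqref{hD} it is $O((1+|z|)^3)$. Integrate from the edge, using that $w$ is increasing and is bounded on the two spectra. This gives $B\ge-C(1+|z|)^4$, with $C$ independent of $L$.

By \eqref{geom}, \eqref{z} and \eqref{hD}, two further facts hold on $\Omega$ for large $n$. The number of points of either spectrum with $z\le x$ is bounded in terms of $x$. The $i$th point from the edge has $z$ bounded in terms of $i$. In particular, the extreme point of the second spectrum has $z\le z_0$, for a constant $z_0\ge0$.

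Given $x$, choose $L$ so that at least half of the $L$ moved points start with $z>x$. Now $z_-$ is concave in $y$, and $z_+$ is affine up to $o(1)$ on the range of the $L$ largest points. So after the move, every point of the first spectrum has $z\ge z_1:=x/4-C$.

For $z\le z_1$, only the second spectrum contributes to $\widetilde\Delta$. Hence $B\ge0$ there. If $z_1\ge z_0+2$, then also $B\ge1/2$ on $[z_0+1,z_0+2]$; here we use $\rho/a_-\le1$ on the left and $w\ge1$ on the right. Consequently, for all $\gamma\ge\gamma_0$,
\[
e^{\gamma(z_0+2)}\int B(z)e^{-\gamma z}dz\ge\frac12-C\int_{z_1}^\infty(1+z)^4e^{-\gamma_0(z-z_0-2)}dz .
\]
The right side is positive once $x$, and with it $L$, is a large enough constant. Thus $Q>0$ on $J$ throughout $\widetilde\Omega$. By \eqref{image} and \eqref{g3}, $p_J(n,m)\gtrsim\pi_T(Z)$. \qed

\section{Proofs of Lemmas \ref{rigid}--\ref{loop}}\label{s4}

\begin{proof}[Proof of Lemma \ref{rigid}]
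We first treat the unnormalized Wishart eigenvalues $x_i=m\,w(y_i^\circ)$, writing $h^\circ$ for the analogue of $h$.

Let $\ell_j$ be the Laguerre functions of parameter $m-n$, orthonormal in the variable $y$ and with positive leading coefficients. Put $\mathsf A:=\ell_n+\ell_{n-1}$ and $\mathsf B:=\ell_n-\ell_{n-1}$. The $y_i^\circ$ form a determinantal process, whose projection kernel is given by the Christoffel--Darboux formula
\[
\mathcal K(y,y')=\frac{\mathsf B(y)\mathsf A(y')-\mathsf A(y)\mathsf B(y')}{2(y-y')}.
\]
Let a dot denote $n^{-1}d/ds=(w/n)\,d/dy$. The recurrence and differentiation formulas for Laguerre polynomials \cite[Section 5.1]{Sz} read
\[
\dot{\mathsf A}=-\tfrac12(2+y)\mathsf B,\qquad\dot{\mathsf B}=\tfrac12(2-y)\mathsf A .
\]
Set $\mathsf H:=\frac14[(2-y)\mathsf A^2+(2+y)\mathsf B^2]$ and $\mathsf r:=\mathsf A\mathsf B$. Then
\begin{equation}\label{ode}
\mathcal K(y,y)=\frac{n\mathsf H}w,\qquad\frac{d\mathsf H}{dy}=\frac{\mathsf B^2-\mathsf A^2}4,\qquad\dot{\mathsf r}=\frac{(2-y)\mathsf A^2-(2+y)\mathsf B^2}2 .
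\end{equation}

\emph{The bulk.} On $(-2,2)$ we have $|\mathsf r|\le2\mathsf H/\sigma$, and \eqref{ode} gives
\[
\Bigl(\frac{\mathsf H}\sigma+\frac{\mathsf r}\Theta\Bigr)'=\mathsf r\Bigl(\frac1\Theta\Bigr)'.
\]
Choose a constant $C_0$ so that $\Theta\ge4$ on $I:=[u_-+C_0,u_+-C_0]$. On $I$, the logarithm of $\mathsf H/\sigma+\mathsf r/\Theta$ has $u$-derivative $O(1/\Theta)$. Integrating from $u=0$ and using \eqref{geom}, we find $\eta=\eta(n,m)>0$ such that
\begin{equation}\label{bulk}
\mathcal K(y,y)=\eta\,n\varrho(y)\bigl(1+O(1/\Theta)\bigr)\quad\text{on }I.
\end{equation}
The total mass is $n$, so $\eta\lesssim1$. Hence on $I$ we have $\mathsf H\lesssim\sigma$, $\mathsf A^2\lesssim e^{u/2}$ and $\mathsf B^2\lesssim e^{-u/2}$.

\emph{The edges.} We claim that the expected number of points outside $y(I)$ is bounded, and that
\begin{equation}\label{out}
\E\,\#\{i:z_\pm(y_i^\circ)<-x\}\lesssim e^{-cx}\qquad(x>0).
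\end{equation}

Consider first the left edge with $m>n$. Let $y_1$ be the left end of $y(I)$ and $\epsilon:=2+y_1$. On $[-2,y_1]$ we have $d\mathsf H/dy\ge-\mathsf H$, so $\mathsf A^2\lesssim\mathsf H\lesssim\epsilon^{1/2}$. Since $w\asymp w(y_1)$ there and $\Theta(y_1)\asymp1$, this interval has length $O(\epsilon^{-1/2})$ in the variable $ns$. It therefore carries bounded expected mass. Starting from $|\mathsf B(y_1)|\lesssim\epsilon^{-1/4}$, the equation for $\dot{\mathsf B}$ gives $|\mathsf B(-2)|\lesssim\epsilon^{-1/4}$. Thus $|\mathsf r(-2)|\lesssim1$.

For $y<-2$, \eqref{ode} gives $\dot{\mathsf r}\ge\max\{2\mathsf H,\sqrt{y^2-4}\,|\mathsf r|\}$, and $\mathsf r$ vanishes where $w=0$. So the expected number of points below $y$ is at most
\[
\tfrac12\mathsf r(y)\lesssim\exp\Bigl(-n\int_{s(y)}^{s(-2)}\sqrt{y(s)^2-4}\;ds\Bigr).
\]
Once $s\le s(-2)-1/a_-$, we have $|2+y|\gtrsim\epsilon$, and hence $n\sqrt{y^2-4}\gtrsim n\epsilon^{1/2}\asymp a_-$. Since $z_-(-2)=O(1)$, this proves the claim at this edge.

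The right edge is treated in the same way for all $m\ge n$, with $\mathsf A$ and $\mathsf B$ interchanged and with $\mathsf r\to0$ at $+\infty$. At the left edge with $m=n$, we use $e^{-x/2}|L_j(x)|\le1$ \cite[(7.21.3)]{Sz}. It gives $\E\#\{i:w(y_i^\circ)\le v\}\le n^2v$. This suffices, because in that case $w(y_-)\asymp n^{-2}$ and $a_-=\rho=1$.

\emph{The counting function.} Integrating \eqref{bulk} now shows that $\eta=1+O(n^{-1}\log n)$. Integrating it from the nearer edge then gives $|\E h^\circ(y)|\lesssim1+\delta(y)$.

Next, $\operatorname{Var}h^\circ(y)=\iint_{y'\le y<y''}\mathcal K(y',y'')^2\,dy'\,dy''$. For $u',u''\in I$, the bounds on $\mathsf A$ and $\mathsf B$ give
\[
\mathcal K(y',y'')^2\,dy'dy''\lesssim\frac{\cosh((u'-u'')/2)}{\sinh^2((u'-u'')/2)}\,du'du''.
\]
Recall that $\int\mathcal K(y',y'')^2dy''=\mathcal K(y',y')$. So the part of the variance where a variable lies outside $I$ is $O(1)$. For $u\in I$, the same is true of the part where a variable lies within $1/\Theta(u)$ of $u$, and the rest is $O(\log\Theta(u))$. Thus $\operatorname{Var}h^\circ(y)\lesssim1+\delta(y)$ for all $y$.

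The count is distributed as a sum of independent Bernoulli variables \cite{HKPV}. Hence
\[
\E e^{|h^\circ(y)|}\le2\exp\bigl(|\E h^\circ(y)|+\operatorname{Var}h^\circ(y)\bigr)\le(2+\min\{N,n-N\})^C.
\]
Take a union bound over the points of $[-2,2]$ where $N$ is an integer, and use monotonicity between them. For $L\ge2$ this yields
\begin{equation}\label{suph}
\PP\Bigl(\sup_{\min\{N,n-N\}\le L}|h^\circ|>C\log L+x\Bigr)\lesssim e^{-x}.
\end{equation}

\emph{Normalization.} Dividing by the trace shifts every $s(y_i^\circ)$ by $-\vartheta$, where $\vartheta=\rho^{-1}\log(\sum_ix_i/nm)$. The trace has the Gamma law of shape $nm$, so Chernoff's bound gives $\PP(n|\vartheta|>x)\lesssim e^{-cx}$. Since $dN/ds\le n$ and $a_\pm\le n$, a shift with $n|\vartheta|\le x$ changes $N$ and $z_\pm$ by at most $x$. The lemma follows from \eqref{out}, and from \eqref{suph} with $L=e^{Ck}+x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
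Put $b:=\max\{|a|,\Lambda^{-1}\}$, so that $da/dt\asymp b$ and $|t|=\log(\Lambda b)+O(1)$. Let $r:=z_\pm/a_\pm$, with the sign of $a$ (plus if $a=0$). Then $\bar\omega_t$ is a multiple of
\[
\widetilde\omega_t:=\max\{b^2,b^{1/2}\}\,g^2e^{-|a|r}.
\]
Set $u_t:=\log\max\{a,1\}$ if $a\ge0$, and $u_t:=-S-\log\max\{|a|,1\}$ if $a<0$. For a small constant $c_0$, define the envelope
\[
\mathcal E_t(u):=\begin{cases}\exp(-c_0|u-u_t|),&|a|\ge1,\\ b^{1/2}\exp\bigl(-c_0b|u-u_t|-c_0\dist(u,[-S,0])\bigr),&|a|<1.\end{cases}
\]

\emph{Envelope bounds.} For $a\ge0$, \eqref{geom} shows that $r+1/a_+\asymp e^{-u}$ for $u\ge0$, and $r+1/a_+\asymp1+\min\{|u|,S\}$ for $u\le0$. For $a<0$ the same holds with $a_-$ and $-S-u$ in place of $a_+$ and $u$. Therefore $|a|g\lesssim1+br$, and
\begin{equation}\label{env0}
(1+br)^4\widetilde\omega_t\lesssim\max\{b^2,b^{1/2}\}\,g^2e^{-br/2}\lesssim\mathcal E_t\quad\text{on }[u_-,u_+].
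\end{equation}
The same estimates give $\chi_0\widetilde\omega_t\gtrsim\min\{b,1\}^{1/2}$ on an interval of length $1/\min\{b,1\}$. Since $R>0$ and $\|\mathcal E_t\|_2\lesssim1$, the factor $\bar\omega_t/\widetilde\omega_t$ is $\asymp1$. It follows that
\begin{equation}\label{env}
|\partial_u^j\bar\omega_t|\lesssim\mathcal E_t\quad(j\le4),\qquad(1+br)^3|\partial_t\omega_t|\lesssim\mathcal E_t .
\end{equation}
For the second bound, differentiate $A(t,t)=1$ and use \eqref{env0}; this gives $|\partial_t\omega_t|\lesssim(1+br)\omega_t$.

\emph{Decay of overlaps.} Let $a',b'$ correspond to $t'$. We claim that
\begin{equation}\label{pt}
\mathcal E_t(u_{t'})\lesssim e^{-c|t-t'|}\qquad\text{if }|a'|\ge1.
\end{equation}
If $|a|\ge1$, this holds because $|t-t'|\lesssim1+|u_t-u_{t'}|$. If $|a|<1$ and the signs agree, then $\mathcal E_t(u_{t'})\le b^{1/2}|a'|^{-c_0}$ and $|t-t'|=\log(|a'|/b)+O(1)$. If $|a|<1$ and the signs differ, then
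\[
\mathcal E_t(u_{t'})\le b^{1/2}e^{-c_0bS}|a'|^{-c_0}\lesssim\Lambda^{-1/2}|a'|^{-c_0},
\]
while $|t-t'|\le\log(\Lambda^2|a'|)+O(1)$. This proves \eqref{pt}.

We deduce that for all $t,t'$,
\begin{equation}\label{overlap}
\int\mathcal E_t\mathcal E_{t'}\,du\lesssim e^{-c|t-t'|}.
\end{equation}
If $|a'|\ge1$, use \eqref{pt} and the inequality $\mathcal E_t(u)\le\mathcal E_t(u)^{1/4}\le\mathcal E_t(u_{t'})^{1/4}e^{c_0|u-u_{t'}|/2}$. By symmetry, the only other case is $|a|,|a'|<1$ with $b\le b'$. If the signs agree, the integral is $\lesssim(b/b')^{1/2}$. If they differ, it is $\lesssim(b/b')^{1/2}e^{-cbS}\lesssim(\Lambda^2bb')^{-1/2}$. Both bounds are $\asymp e^{-|t-t'|/2}$.

\emph{Part (a).} Since $u_{t_\pm}=u_\pm$, \eqref{pt} gives $\mathcal E_t(u)\lesssim\exp(-cd(t)+\dist(u,\{u_-,u_+\}))$. As $\mathcal E_t\le\mathcal E_t^{1/20}\le1$, the first assertion follows where $\delta<u_+$. Where $\delta=u_+$, it follows from $d(t)\lesssim\log n$.

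For the second assertion take the sign of $a$. By \eqref{z}, $1+\delta\lesssim(a_\pm/b)(1+br)$. Also $\int\mathcal E_t\lesssim a_\pm/b\asymp e^{|t-t_\pm|}$. So by \eqref{env}, the integral in (a) is $\lesssim e^{4|t-t_\pm|}$. It is also $\lesssim(\log n)^4\lesssim e^{4|t-t_\mp|}$, by \eqref{tpm}.

\emph{Part (b).} Integrate $\omega_t$ against a stationary Gaussian process of covariance $R$. The result $Z$ is smooth in $t$ and has covariance $A\ge0$. For small $c_0$ we have $R*\mathcal E_t\lesssim\mathcal E_t$, so \eqref{env} and \eqref{overlap} show that $Z$ is regular.

If a point of $\mathcal P$ separates $t$ and $t'$, then \eqref{close} follows from the decay of both covariances. It is also trivial if $t$ or $t'$ is within a bounded distance of $\mathcal P$. So suppose that both lie in the same component of $[t_-,t_+]\setminus\mathcal P$, far from its ends. Write $d_*:=\dist(t,\mathcal P)$. We will approximate $\chi_0\widetilde\omega_t$ in $L^2$, with error $O(e^{-cd_*})$, by a model kernel $\omega_t^\circ$.

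If $a>1$, put $\gamma:=4/(1+\rho)^2$. On $|u-u_t|\le d_*/4$ we have
\[
g=\gamma e^{-u}(1+O(e^{-d_*/2})),\qquad ar=\gamma ae^{-u}+O(e^{-d_*/2}).
\]
Outside this range we use the envelope. So we may take $\omega_t^\circ=e^{-2v}\exp(-e^{-v})$ with $v=u-\log(\gamma a)$. If $a<-1$, then $m>n$, and the same holds with $v=-S-u-\log(\gamma|a|)$ and $\gamma:=4e^{-S}/(1-\rho)^2\asymp1$.

In both cases the Fourier transform of $\omega_t^\circ$ has modulus $|\Gamma(2+i\zeta)|$, where $\Gamma$ is Euler's function. By \eqref{Rhat},
\[
|\Gamma(2+i\zeta)|^2\,\widehat R(\zeta)=\tfrac12\sech(\pi\zeta).
\]
Hence $\int\omega_t^\circ(R*\omega_{t'}^\circ)=\frac1{4\pi}\sech(\frac12\log(a/a'))$.

If $0<a<1$, then $\Lambda$ is large and so $\rho\ge1/2$. On $[-S,0]$ we have $g=\rho^{-1}+O(e^u+e^{-S-u})$ and $r=|u|/\rho+O(1)$. Take $\omega_t^\circ=\rho^{-2}a^{1/2}e^{au/\rho}1_{\{u<0\}}$. The $L^2$ error is $O(a^{1/2}+e^{-caS})=O(e^{-cd_*})$. For $-1<a<0$, replace $a$ and $u$ by $|a|$ and $-S-u$.

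In these two cases $\|\omega_t^\circ(\cdot+v)-\omega_t^\circ\|_2\lesssim|av|^{1/2}$, so $\|R*\omega_t^\circ-\widehat R(0)\omega_t^\circ\|_2\lesssim|a|^{1/2}$. Moreover $\int\omega_t^\circ\omega_{t'}^\circ=\frac1{2\rho^3}\sech(\frac12\log(a/a'))$.

After normalization, in all four cases $A(t,t')$ equals $\sech(\frac12\log(a/a'))$ up to the error allowed in \eqref{close}. Since $\log|a|=|t|-\log(2\Lambda)+O(e^{-2|t|})$, this proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{loop}]
Define $f_t$ by $f_t''=\omega_t/\kappa^2$ and $f_t(0)=f_t'(0)=0$. Then $X_t=(\xi^{(2)}(f_t)-\xi^{(1)}(f_t))/\sqrt2$. It suffices to prove \eqref{ibp} for the process $\xi(f_t)$ of one spectrum, with the other spectrum frozen, and then subtract the two identities. By \eqref{tpm} we may take $K$ so large that $d(t)\ge Kk$ forces $k\le u_+-2$. Write $\epsilon_t:=e^{-cd(t)}$, with $c$ from Lemma \ref{kernel}(a).

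\emph{The loop equation.} On its hyperplane, \eqref{dens} is proportional to
\[
\mathsf p:=\prod_{i<j}(y_i-y_j)^2e^{-n\sum_iV(y_i)},\qquad nV:=mw-(m-n)\log w.
\]
Let $\mathcal Hf(y):=2\,\mathrm{p.v.}\!\int f(y')(y-y')^{-1}dy'$. On $(-2,2)$ we have $V'=(y+2\rho)/w=\mathcal H\varrho$.

For $\Phi\in C_c^\infty(-2,2)$ put $v:=\Phi/(n\varrho)$. Write $v[y,y']:=(v(y)-v(y'))/(y-y')$, extended continuously to the diagonal. Substituting $\sum_i\delta_{y_i}=n\varrho+\xi$ and using $V'=\mathcal H\varrho$, we get
\begin{equation}\label{L}
\begin{split}
\mathcal L(v):=-\frac1{\mathsf p}\sum_i\partial_{y_i}\bigl(\mathsf p\,v(y_i)\bigr)&=n\sum_i(V'v)(y_i)-\sum_{i,j}v[y_i,y_j]\\
&=\xi(\mathcal H\Phi)-\iint\partial_y\partial_{y'}v[y,y']\,h(y)h(y')\,dy\,dy'.
\end{split}
\end{equation}

\emph{Inverting the linear term.} Let $\varphi(u)$ be bounded, with bounded derivatives. Extend $\kappa\varphi$ by zero outside $(-2,2)$, and set $\mathsf L\varphi:=-\kappa^2\partial_y^3\mathcal H(\kappa\varphi)$ on $(-2,2)$. Off the diagonal, $\mathsf L$ has kernel $12(2\sinh\frac{u-u'}2)^{-4}$. Treating $|u-u'|\le2$ by scaling, we obtain
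\begin{equation}\label{Lb}
|\mathsf L\varphi(u)|\lesssim\sup_{u'}\,e^{-|u-u'|}\max_{j\le4}|\varphi^{(j)}(u')| .
\end{equation}

We claim that $\mathsf L$ is the Fourier multiplier $1/\widehat R$. Let $\varphi=e^{i\zeta u}$ with $\zeta\ne0$. The function $\frac14(4-z^2)(\frac{z+2}{z-2})^{i\zeta}$ is analytic off $[-2,2]$ and has quadratic growth. Its boundary values from above and below are $e^{\pm\pi\zeta}\kappa\varphi$. By the Plemelj formulas, on $(-2,2)$,
\[
\mathcal H(\kappa\varphi)=-2\pi i\coth(\pi\zeta)\,\kappa\varphi+\text{a quadratic polynomial in }y.
\]
Direct differentiation gives $\kappa^2\partial_y^3(\kappa\varphi)=(\partial_u^3-\partial_u)\varphi$. Hence $\mathsf L\varphi=2\pi\zeta(1+\zeta^2)\coth(\pi\zeta)\varphi$, as claimed.

By superposition, which \eqref{Lb} justifies, $\varphi_t:=R*\omega_t$ solves $\mathsf L\varphi_t=\omega_t$. Lemma \ref{kernel}(a) gives $|\varphi_t^{(j)}|\lesssim\epsilon_te^{\delta/20}$ for $j\le4$. We choose
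\[
\Phi:=-\partial_y(\kappa\chi_k\varphi_t).
\]
Then $v=8\pi\kappa\Phi/\Theta$ vanishes on $\{\delta\le k\}$, and
\begin{equation}\label{v}
|\partial_u^jv|\lesssim\epsilon_t\,\kappa\,e^{-9\delta/20}\qquad(j\le3).
\end{equation}

\emph{The linear term.} We have $\xi(\mathcal H\Phi)=\int D\,(\mathcal H\Phi)''dy$. The part of this integral over $[y_-,y_+]$ equals
\[
\int_{u_-}^{u_+}\frac D\kappa\,\mathsf L(\chi_k\varphi_t)\,du=\xi(f_t)-\int_{u_-}^{u_+}\frac D\kappa\,\mathsf L\bigl((1-\chi_k)\varphi_t\bigr)\,du .
\]
By \eqref{hD} and \eqref{Lb}, the last integral is $O(M_*^4\epsilon_te^{Ck})$. Beyond $y_\pm$ we have
\[
|(\mathcal H\Phi)''(y)|\le12\int\frac{\kappa\chi_k\varphi_t}{(y'-y_\pm)^4}\,dy'\lesssim\epsilon_t\,\kappa(y_\pm)^{-2}.
\]
By \eqref{supp}, the integral of $|D|$ over that region is $O(M_*^7\kappa(y_\pm)^2)$.

\emph{The quadratic term.} Use a smooth partition of unity in $u$ to write $v=\sum_lv_l$, where $v_l$ is supported in $|u-l|\le1$. Put $\tilde y:=(y-y(l))/\kappa(l)$. By \eqref{v} and scaling,
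\[
|\partial_y\partial_{y'}v_l[y,y']|\,dy\,dy'\lesssim\epsilon_te^{-9\delta(l)/20}\frac{d\tilde y\,d\tilde y'}{(1+|\tilde y|)^2(1+|\tilde y'|)^2}.
\]
The monotonicity and Lipschitz properties of $\delta$ give $\delta(y)\le\delta(l)+\log(1+|\tilde y|)+C$. So \eqref{hD} implies $|h(y)|\lesssim M_*e^{\delta(l)/20}(1+|\tilde y|)^{1/20}$. Summing over $l$, the double integral in \eqref{L} is $O(M_*^2\epsilon_t)$. Altogether,
\begin{equation}\label{E1}
|\mathcal L(v)-\xi(f_t)|\lesssim M_*^7\epsilon_te^{Ck}.
\end{equation}

\emph{The covariance term.} Integration by parts gives
\[
\sum_i(vf'_{t'})(y_i)=\int\Phi f_{t'}'\,dy+\xi(vf_{t'}')=\int\chi_k\varphi_t\omega_{t'}\,du+\xi(vf'_{t'}).
\]
By Lemma \ref{kernel}(a), $|f'_{t'}|+|\partial_uf'_{t'}|\lesssim\epsilon_{t'}e^{\delta/20}/\kappa$. Together with \eqref{v} and \eqref{hD}, this yields
\begin{equation}\label{E2}
\Bigl|\sum_i(vf'_{t'})(y_i)-A(t,t')\Bigr|\lesssim M_*\epsilon_t\epsilon_{t'}e^{Ck}.
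\end{equation}

\emph{Preserving the trace.} Fix $\Phi_*\in C_c^\infty(-\frac12,\frac12)$ with integral one, and let $v_*:=\Phi_*/(n\varrho)$. Put
\[
\theta_*:=\sum_jv_*(y_j)=1+\xi(v_*),\qquad\theta:=\sum_jv(y_j)=\xi(v).
\]
The vector field with components $\theta_*v(y_i)-\theta v_*(y_i)$ is smooth and preserves $\sum_iy_i$. Its flow fixes the points in $\{\delta\le k\}$ and lets no other point enter that set. It therefore preserves $M_k$, and hence $W$.

Change variables along this flow in $\E[WG]$ and differentiate at time zero. The result is \eqref{ibp} for $\xi(f_t)$, with errors defined by
\begin{align*}
\xi(f_t)+\mathsf e_t&=\theta_*\mathcal L(v)-\theta\mathcal L(v_*)-\sum_i(vv_*'-v_*v')(y_i),\\
A(t,t')+\mathsf e_{t,t'}&=\theta_*\sum_i(vf'_{t'})(y_i)-\theta\sum_i(v_*f'_{t'})(y_i).
\end{align*}

At every point, either $|u|\ge\frac13\log n$ or $\delta\ge\frac13\log n$. Hence $\kappa e^{-\delta/4}\lesssim n^{-1/12}$, and \eqref{v} gives $|\theta|\lesssim M_*n^{-1/12}$. The function $v_*$ and its first three derivatives are $O(1/n)$. It follows that
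\[
|\theta_*-1|\lesssim\frac{M_*(\log n)^3}n,\qquad\Bigl|\sum_i(vv_*'-v_*v')(y_i)\Bigr|\lesssim n^{-1/12},\qquad\Bigl|\sum_i(v_*f'_{t'})(y_i)\Bigr|\lesssim1.
\]
By \eqref{hD} and \eqref{L}, we also have $|\mathcal L(v_*)|+|\xi(f_t)|\lesssim M_*^4(\log n)^C$.

Combine these bounds with \eqref{E1} and \eqref{E2}, taking $K$ so large that $\epsilon_te^{Ck}\le\epsilon_t^{1/2}$. We obtain
\[
|\mathsf e_t|\lesssim M_*^8\bigl(\epsilon_t^{1/2}+n^{-1/13}\bigr),\qquad|\mathsf e_{t,t'}|\lesssim M_*^8\bigl(\epsilon_t^{1/2}\epsilon_{t'}+n^{-1/13}\bigr).
\]
Since $d(t)+d(t')\lesssim\log n$, these are the bounds required in (iii).
\end{proof}

\end{document}
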